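\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\id}{\mathrm{id}}

\newtheorem*{MQ}{Main Question}
\newtheorem*{MT}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[prop]{Remarks}
\numberwithin{equation}{section}
\begin{document}

\title[Center foliations by circles]{Center foliations by circles have
bounded length: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a dynamically coherent partially hyperbolic diffeomorphism whose
center leaves are circles. Gogolev showed that these circles have bounded
length and finite holonomy when the stable and unstable bundles have dimension
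at most two. We give a short proof of his theorem, which works in every
dimension. The analysis of accessible boundaries and the planar topology are
replaced by invariance of domain, applied to the return map of a stable leaf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Throughout, $f$ is a \emph{partially hyperbolic} $C^1$ diffeomorphism of a
closed manifold $M$. Thus $TM$ is the direct sum of continuous $Df$-invariant
bundles $E^s$, $E^c$, $E^u$, and for a suitable Riemannian metric
\[
\|Df\,v^s\|<1<\|Df\,v^u\|,\qquad \|Df\,v^s\|<\|Df\,v^c\|<\|Df\,v^u\|
\]
whenever $v^\sigma\in E^\sigma$ are unit vectors at a common point. We denote
the stable and unstable foliations by $\W^s$ and $\W^u$. All foliations are
continuous, with $C^1$ leaves tangent to a continuous distribution.

We call $f$ \emph{dynamically coherent} if $E^c$, $E^c\oplus E^s$ and
$E^c\oplus E^u$ are tangent to invariant foliations $\W^c$, $\W^{cs}$ and
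$\W^{cu}$, where $\W^c$ and $\W^s$ subfoliate $\W^{cs}$, and $\W^c$ and $\W^u$
subfoliate $\W^{cu}$. Our subject is the first part of a question of Pugh
\cite[Problem 48]{RHRHU}.

\begin{MQ}
If all center leaves are compact, must their volumes have a common bound?
\end{MQ}

\subsection{Foliation theory perspective}
Compactness of the leaves does not by itself give a bound. It does for circle
foliations of closed $3$-manifolds, by Epstein \cite{Ep}, but Sullivan \cite{S}
and Epstein and Vogt \cite{EV} found circle foliations with unbounded lengths
in dimensions $5$ and $4$. A positive answer therefore has to use the dynamics.

\subsection{Statement of the result}

\begin{MT}
Suppose that $f$ is dynamically coherent and that all leaves of $\W^c$ are
circles. Then their lengths have a common upper bound, and the holonomy group
of each of them is finite.
\end{MT}

\begin{remarks}\leavevmode
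\begin{enumerate}
\item The Main Theorem of Gogolev \cite{G} is the case $\dim E^s\le2$,
$\dim E^u\le2$. In \cite{G} dynamical coherence means unique integrability of
$E^c$. This implies the condition used here; see Section~\ref{sec:coherence}.
\item Beyond basic facts on invariant foliations, we use Poincar\'e recurrence,
Baire's theorem and the two classical theorems of Section~\ref{sec:classical}.
No result of \cite{G} or of the later papers on Pugh's question is needed.
\end{enumerate}
\end{remarks}

The idea is as follows. For a suitable center circle, the holonomy extends to a
homeomorphism $H$ of a whole stable leaf. A non-periodic $H$-orbit has to fit
into a center arc of finite length. This splits the set of non-periodic points
into open pieces, which $H$ permutes freely and whose boundaries consist of
periodic points. Now shift one half-orbit of pieces forward and leave everything
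else in place. Near a well chosen boundary point, the result is a continuous
injection that is not open, which is impossible.

\subsection{Work of Gogolev, Carrasco and others}
We keep the frame of Gogolev's proof. The choice of a length recurrent leaf in
the bad set, the extension of its holonomy by contraction, the splitting of the
holonomy and the use of Montgomery's theorem all come from \cite{G}, as does the
count that opens the proof of Lemma~\ref{lem:finite}. So does the picture of
open sets permuted by the holonomy, which he likens to Wada lakes. He builds the
lakes from the accessible boundary of an auxiliary center-stable manifold, in
nine lemmas, and excludes them by the Jordan curve theorem
\cite[Section 7]{G}. It is this core that we replace. Here the lakes are
equivalence classes with a one-line definition, and they are excluded by an
argument that does not involve the dimension.

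Carrasco \cite{C1} reduced the Main Question, for dynamically coherent $f$, to
the finiteness of the holonomy of periodic center leaves. Extension of holonomy
and Montgomery's theorem appear in his work too. De Martino and Martinchich
\cite{DM} settled the dynamically coherent case with $\dim E^u=1$, for compact
center leaves of any dimension.

The Main Theorem is stated in all dimensions in Carrasco's preprint
\cite[Theorem A]{C2}, and we claim no priority for the statement. The argument
there invokes the reduction of \cite{C1} and then works in the universal cover
of a center-stable leaf, with Haefliger's theorem and a separation theorem. None
of these is used below. That argument also asserts, without details, that a
certain open union of center segments is closed (after \cite[Lemma 2.2]{C2}). We
could not verify this step, since the segments might accumulate on a complete
center leaf, just as Gogolev's lakes do. Proposition~\ref{prop:criterion} is
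what rules out such accumulation in our proof.

Proposition~\ref{prop:criterion} is related to the theorem of Brown and Kister
\cite{BK} on the complementary domains of a fixed point set. Its two devices,
Baire's theorem and the gluing of an iterate to the identity along fixed points,
are classical in that subject; compare \cite{M}.

\section{Preliminaries from topology and foliation theory}

\subsection{Two classical theorems}\label{sec:classical}
In both statements $S$ is a connected metrizable manifold without boundary.

\begin{theorem}[Invariance of domain, {\cite[Theorem 2B.3]{Ha}}]\label{thm:domain}
A continuous injection of an open subset of $S$ into $S$ has open image.
\end{theorem}

\begin{theorem}[Montgomery \cite{M}]\label{thm:montgomery}
If every point of $S$ is periodic under a homeomorphism $H\colon S\to S$, then
$H^m=\id$ for some $m\ge1$.
\end{theorem}

\subsection{The center flow}
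From now on $f$ is as in the Main Theorem. We may assume that $E^c$ is oriented.
Indeed, $f$ lifts to the double cover of $M$ formed by the unit vectors of
$E^c$. A neighborhood of each center circle lifts homeomorphically, so lengths
and holonomy groups are unchanged.

Let $\phi^t$ be the continuous flow that runs along $\W^c$ at unit speed, and let
$\ell(p)$ be the length of $\W^c(p)$, which is the least period of $p$. The flow
has no fixed points, so $\ell$ is bounded away from zero. It follows that the
sets $\{\ell\le K\}$ are closed.

A \emph{center path} is a continuous map $c$ from an interval into one center
leaf. It can be written as $c(t)=\phi^{\theta(t)}p$ with $\theta$ continuous.

\section{Preliminaries from partially hyperbolic dynamics}

\subsection{Dynamical coherence}\label{sec:coherence}
We recall why the hypothesis of \cite{G} implies ours (see also \cite{BW}).
Suppose that every curve tangent to $E^c$ lies in a leaf of $\W^c$. Then $\W^c$
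is invariant. By \cite[Theorem 6.1]{HPS}, the small stable discs centered on a
short center arc around $p$ form a $C^1$ disc $D(p)$ tangent to $E^c\oplus E^s$.
By Peano's theorem, each $q\in D(p)$ lies on a curve in $D(p)$ tangent to $E^c$,
and this curve must be an arc of $\W^c(q)$. Hence $D(p)$ and $D(q)$ agree near
$q$, and these discs are the plaques of the required foliation $\W^{cs}$. The
same argument gives $\W^{cu}$.

\subsection{Parallel center paths}
Let $d^s$ be the distance inside stable leaves, with $d^s=\infty$ between
different leaves, and let $\W^s(p,\delta)$ be the open $d^s$-ball of radius
$\delta$ around $p$. The map $f$ contracts $d^s$ by a uniform factor
$\lambda<1$. We need two standard facts.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item[(T)] For every $R>0$ there is $\rho>0$ such that $d^s(p,\phi^tp)>R$
whenever $p\in M$ and $0<|t|\le\rho$.
\item[(H)] For every $L>0$ there is $\delta>0$ with the following property. Let
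$c(t)=\phi^{\theta(t)}p$ be a center path with $\theta(0)=0$ and $|\theta|\le L$.
Then for each $y\in\W^s(p,\delta)$ there is a center path $c'$ with $c'(0)=y$
and $d^s(c(t),c'(t))\le1$ for all $t$. The map $y\mapsto c'(t)$ is the center
holonomy along $c$ from $\W^s(p,\delta)$ to $\W^s(c(t))$; in particular it is
continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the angle between $E^s$ and $E^c$ is bounded below, (T) holds for some pair
$R_0,\rho_0$. For general $R$, choose $n$ with $\lambda^nR\le R_0$, put
$\rho=\rho_0/\max\|Df^n\|$, and apply $f^n$.

In the leaves of $\W^{cs}$, the foliations $\W^c$ and $\W^s$ have product boxes
of uniform size. Cover the orbit segment $\phi^{[-L,L]}p$ by a chain of such
boxes, their number bounded in terms of $L$. Slide $y$ along center plaques
through the chain, keeping it on the stable plaque of $\phi^tp$. Uniform
continuity provides $\delta$. This proves (H) for $\theta(t)=t$, and the general
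case follows by composing with $\theta$.
\end{proof}

Two center paths $c,c'$ on the same interval are \emph{parallel} if
$d^s(c(t),c'(t))$ is bounded on compact subintervals. This is an equivalence
relation, preserved by $f$ and $f^{-1}$.

\begin{lemma}\label{lem:unique}
Parallel center paths that agree at one time are equal.
\end{lemma}

\begin{proof}
Write $c'(t)=\phi^{u(t)}c(t)$, with $u$ continuous and $u(t_0)=0$. On a compact
interval containing $t_0$, (T) gives $\rho>0$ such that $|u|$ takes no value in
$(0,\rho]$. So $u$ vanishes on that interval.
\end{proof}

\subsection{Stable and unstable holonomy}
Going once around $\W^c(x)$ defines holonomy germs $h^s_x$ on $\W^s(x)$ and
$h^u_x$ on $\W^u(x)$, both fixing $x$.

\begin{lemma}\label{lem:split}
If $h^s_x$ and $h^u_x$ have finite order, then $\W^c(x)$ has finite holonomy and
$\ell$ is bounded near $x$.
\end{lemma}

\begin{proof}
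A center plaque near $x$ is the intersection of a plaque of $\W^{cu}$ with a
plaque of $\W^{cs}$. The first meets the local stable leaf of $x$ in one point
$y$, and the second meets the local unstable leaf of $x$ in one point $w$. The
pair $(y,w)$ gives coordinates on the space of center plaques near $x$. Center
holonomy respects both families of plaques, so the generator of the holonomy
group is $(y,w)\mapsto(h^s_xy,h^u_xw)$. It therefore has finite order $m$. Every
orbit that starts close enough to $x$ returns to its own plaque after following
$\W^c(x)$ for $m$ turns. Hence $\ell\le m\ell(x)+1$ near $x$.
\end{proof}

\section{A criterion for periodicity}

Let $H$ be a homeomorphism of a connected manifold $S$ without boundary, and let
$d$ be a metric that induces the topology of $S$. Write
\[
y\sim y'\quad\text{if}\quad\sup_{k\in\Z}d(H^ky,H^ky')<\infty .
\]
This is an equivalence relation, and $H$ permutes its classes.

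\begin{prop}\label{prop:criterion}
Suppose that $H$ has a fixed point and that every non-periodic point $y$
satisfies
\begin{enumerate}
\item[(a)] $y\sim y'$ for all $y'$ close to $y$;
\item[(b)] $y\not\sim H^my$ for all $m\ge1$.
\end{enumerate}
Then $H$ has finite order.
\end{prop}

\begin{proof}
Let $U$ be the set of non-periodic points. By Theorem~\ref{thm:montgomery}, it
suffices to show that $U$ is empty. Suppose it is not.

By (b), the class of a point of $U$ has pairwise disjoint iterates, so it lies in
$U$. By (a), it is open. Thus $U$ is a disjoint union of open classes, and the
boundary of any union of these classes lies in $\partial U$.

Since $S$ is connected and $U\ne S$, the closed set $\partial U$ is non-empty. It
is covered by the closed sets $\operatorname{Fix}(H^m)$, $m\ge1$. Baire's theorem
gives $m\ge1$ and a connected open set $B$ with
\[
\varnothing\ne B\cap\partial U\subset\operatorname{Fix}(H^m).
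\]
Choose a class $V\subset U$ that meets $B$, and define
\[
V^+=\bigcup_{j\ge0}H^{jm}V,\qquad
G=\begin{cases}H^m&\text{on }V^+,\\ \id&\text{on }S\setminus V^+.\end{cases}
\]
As $H^m$ maps $V^+$ bijectively onto $V^+\setminus V$, the map $G$ is injective
and its image misses $V$. It is continuous on $B$, because $H^m=\id$ on
$B\cap\partial V^+$. By Theorem~\ref{thm:domain}, $G(B)$ is open.

The connected set $B$ meets $V$ and is not contained in it, so there is a point
$z\in B\cap\partial V$. Then $z\notin U$, so $G(z)=z$. Hence $G(B)$ is a
neighborhood of $z$ and must meet $V$, a contradiction.
\end{proof}

\section{The return map is periodic}\label{sec:return}

\noindent{\bfseries Standing assumption:} \emph{The point $x\in M$ and the number
$K$ satisfy $\ell(f^nx)\le K$ for infinitely many $n\ge0$. We call these $n$
good.}

\smallskip
Put $C=\W^c(x)$ and $S=\W^s(x)$, and parametrize $C$ with period $1$ by
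$c_x(t)=\phi^{t\ell(x)}x$.

\subsection{The return map}

\begin{lemma}\label{lem:return}
For every $y\in S$ there is a unique center path $c_y\colon\R\to M$ parallel to
$c_x$ with $c_y(0)=y$. The formula $Hy=c_y(1)$ defines a homeomorphism of $S$
whose germ at $x$ is $h^s_x$, and $H^ky=c_y(k)$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
Fix an integer $N\ge1$, and take $\delta$ from (H) for $L=NK$. Choose a good $n$
with $\lambda^nN<\delta$. Then (H) applies to the path $f^n\circ c_x|_{[-N,N]}$
and to every point of $f^n\W^s(x,N)$. Pulling back by $f^{-n}$, we get for each
$y\in\W^s(x,N)$ a center path on $[-N,N]$ that is parallel to $c_x$, equals $y$
at time $0$, and at each time depends continuously on $y$. By
Lemma~\ref{lem:unique}, these paths are unique and fit together as $N\to\infty$.

For $k\in\Z$ the path $c_y(\cdot+k)$ is also parallel to $c_x$, so it equals
$c_{y'}$ with $y'=c_y(k)\in S$. Thus the continuous maps $y\mapsto c_y(k)$ form
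an action of $\Z$ on $S$. Finally, (H) for $c_x|_{[0,1]}$ and
Lemma~\ref{lem:unique} show that $H=h^s_x$ near $x$.
\end{proof}

\subsection{Non-periodic points}

\begin{lemma}\label{lem:finite}
Let $y\in S$ be non-periodic for $H$, and write $c_y(t)=\phi^{\theta(t)}y$ with
$\theta$ continuous and $\theta(0)=0$. Then $\theta$ is bounded and strictly
monotone.
\end{lemma}

\begin{proof}
First, $C\cap S$ is finite. Indeed, given $j\ge2$ of its points, there is a good
$n$ for which their images under $f^n$ are within stable distance $1$ of one
another. By (T) with $R=1$, these images cut $f^nC$ into arcs longer than $\rho$.
Hence $j\le K/\rho$.

Suppose that $\theta$ is unbounded. Then $c_y(t)=y$ for infinitely many $t$, and
at each of these times $c_x(t)\in C\cap S$. So $c_x$ takes the same value at two
of them, which therefore differ by an integer $k\ne0$. The parallel paths $c_y$
and $c_y(\cdot+k)$ then agree at one time. Lemma~\ref{lem:unique} gives $H^ky=y$,
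a contradiction.

On a compact interval, let $R$ bound $d^s(c_x(t),c_y(t))$. If
$\theta(t)=\theta(t')$ for two distinct times in this interval, then
$d^s(c_x(t),c_x(t'))\le2R$. By (T), this bounds $|t-t'|$ from below. So $\theta$
is locally injective, and hence strictly monotone.
\end{proof}

\begin{prop}\label{prop:order}
The homeomorphism $H$, and hence the germ $h^s_x$, has finite order.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:criterion} with $d=d^s$. The point $x$ is fixed.
Let $y$ be non-periodic, and let $\theta$ be as in Lemma~\ref{lem:finite}.

(a) Since $\theta$ is bounded, (H) applies to the whole path $c_y$. For $y'\in S$
close to $y$, it gives a center path through $y'$ that stays within stable
distance $1$ of $c_y$. By uniqueness this path is $c_{y'}$. Hence
$d^s(H^ky,H^ky')\le1$ for all $k$.

(b) For $m\ge1$ we have
\[
H^{k+m}y=\phi^{t_k}(H^ky),\qquad t_k=\theta(k+m)-\theta(k).
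\]
Since $\theta$ is strictly monotone and bounded, $t_k\ne0$ and $t_k\to0$ as
$k\to\infty$. By (T), $d^s(H^ky,H^{k+m}y)\to\infty$.
\end{proof}

\section{The proof of the Main Theorem}

Call $x$ \emph{length recurrent} if, for some $K$, the inequality
$\ell(f^nx)\le K$ holds for infinitely many positive and infinitely many negative
$n$. For such $x$, Proposition~\ref{prop:order}, applied to $f$ and to $f^{-1}$,
shows that $h^s_x$ and $h^u_x$ have finite order. By Lemma~\ref{lem:split},
$\W^c(x)$ has finite holonomy and $\ell$ is bounded near $x$.

Let $\B$ be the \emph{bad set}, formed by the points near which $\ell$ is
unbounded. It is compact. It is $f$-invariant, because $f^{\pm1}$ changes lengths
by a bounded factor. If $\B$ were non-empty, it would carry an invariant
probability measure, and $\B\cap\{\ell\le K\}$ would have positive measure for
some $K$. Poincar\'e recurrence for $f$ and $f^{-1}$ would then give a length
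recurrent point in $\B$, contrary to the previous paragraph.

So $\B=\varnothing$, and $\ell$ is bounded because $M$ is compact. Now every
point is length recurrent, so every center leaf has finite holonomy. \qed

\begin{remarks}\leavevmode
\begin{enumerate}
\item At the end of \cite{G}, the restriction on the dimensions is traced to the
problem of excluding the lakes on stable leaves of dimension at least three. The
proof of Proposition~\ref{prop:criterion} solves that problem.
\item We do use $\dim E^c=1$. It lets us bound the iterates of a center loop by
the lengths of the leaves in Lemma~\ref{lem:return}, and it gives the
monotonicity in Lemma~\ref{lem:finite}. The argument does not address the Main
Question for center leaves of higher dimension.
\end{enumerate}
\end{remarks}

\end{document}
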